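\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The reconstruction formula for cubic NLS systems]{A short proof of the reconstruction formula for cubic nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-time profile of a small solution to a mass-conserving system of two cubic Schr\"odinger equations on the line solves an ODE system. Masaki showed that a solution of this ODE system is recovered from its quadratic quantities by one quadrature, with a sign that changes at each zero of a component. We give a short proof of this theorem. All the zeros are divided out at once by a real polynomial, which leaves the phase velocity unchanged and supplies the sign. The proof has no case distinction, no expansion of the quadratic quantities at the zeros, and no matching of phases across them. It also applies to nonlinearities that are not cubic.
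\end{abstract}

\maketitle

\section{Introduction}

This note concerns the asymptotic profiles of the system
\begin{equation}\label{E:NLS}
(i\partial_t+\partial_x^2)u_j=F_j(u_1,u_2),\qquad (t,x)\in\R^{1+1},\quad j=1,2,
\end{equation}
where
\begin{equation}\label{E:F}
\left\{
\begin{aligned}
F_1={}&(3p_2+p_3+2p_4)|u_1|^2u_1+(p_1+p_5)(2|u_1|^2u_2+u_1^2\ol{u_2})\\
&+(p_2-p_3)(2u_1|u_2|^2+\ol{u_1}u_2^2)-(p_1-p_5)|u_2|^2u_2\\
&-4p_1\Re(\ol{u_1}u_2)u_1+\cV u_1,\\
F_2={}&(p_1+p_5)|u_1|^2u_1+(p_2-p_3)(2|u_1|^2u_2+u_1^2\ol{u_2})\\
&-(p_1-p_5)(2u_1|u_2|^2+\ol{u_1}u_2^2)+(3p_2+p_3-2p_4)|u_2|^2u_2\\
&+4p_1\Re(\ol{u_1}u_2)u_2+\cV u_2
\end{aligned}
\right.
\end{equation}
and $\cV=q_1|u_1|^2+2q_2\Re(\ol{u_1}u_2)+q_3|u_2|^2$. The parameters $p_1,\dots,p_5$ and $q_1,q_2,q_3$ are arbitrary real numbers. Every gauge-invariant two-component cubic system with real coefficients and a coercive conserved mass takes this form after a linear change of unknowns; see \cite[Section 3]{M1}, which builds on \cite{MSU}.

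\subsection{The limit ODE system}

For the single cubic equation on the line, the nonlinearity survives at large times as a logarithmic correction of the phase \cite{Oz,HN}. For \eqref{E:NLS}, a theorem of Katayama and Sakoda \cite{KS} shows that a small, regular and localized solution behaves as $t\to\infty$ like
\[
(2it)^{-\frac12}e^{i\frac{x^2}{4t}}A_j\bigl(\tfrac12\log t,\tfrac{x}{2t}\bigr),
\]
where, for each value of the second variable, $A=(A_1,A_2)$ solves
\begin{equation}\label{E:ODE}
iA_1'=F_1(A_1,A_2),\qquad iA_2'=F_2(A_1,A_2).
\end{equation}
An explicit profile therefore requires an explicit solution of \eqref{E:ODE}. These results are only motivation and are not used below.

\subsection{Reconstruction from the quadratic quantities}

Masaki \cite{M1} solves \eqref{E:ODE} in two stages. The first is to find the quadratic quantities
\[
\rho=|A_1|^2+|A_2|^2,\qquad \cD=|A_1|^2-|A_2|^2,\qquad \cR+i\cI=2\ol{A_1}A_2,
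\]
where $\cR$ and $\cI$ are real. They satisfy $\rho^2=\cD^2+\cR^2+\cI^2$ and determine the potential, since $\cV=\frac{q_1+q_3}2\rho+\frac{q_1-q_3}2\cD+q_2\cR$. The quantity $\rho$ is conserved (see Remark \ref{R:mass}), so all solutions are global. The second stage recovers $A$ by the following theorem, which is \cite[Theorem 1.4]{M1} with its two halves written together.

\begin{theorem}[Masaki]\label{T:main}
Let $A$ be a solution of \eqref{E:ODE} on $\R$. Let $(j,\ell,\sigma)$ be $(1,2,1)$ or $(2,1,-1)$, and assume that $A_j(0)\neq0$. Put $w=\rho+\sigma\cD=2|A_j|^2$ and
\begin{equation}\label{E:N}
\begin{aligned}
N_j={}&\frac{\sigma\rho\cR}{w}\,p_1+\Bigl(-3\rho+\frac{\cI^2}{w}\Bigr)p_2+\Bigl(-\sigma\cD+\frac{\cR^2}{w}\Bigr)p_3\\
&-\sigma w\,p_4-\Bigl(\cR+\frac{\rho\cR}{w}\Bigr)p_5 .
\end{aligned}
\end{equation}
Then the number $k_j(\tau)$ of zeros of $w$ in the closed interval with endpoints $0$ and $\tau$ is finite, $N_j$ extends to a smooth function on $\R$, and
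\begin{align}
A_j(\tau)&=(-1)^{k_j(\tau)}\sqrt{\frac{w(\tau)}2}\;\frac{A_j(0)}{|A_j(0)|}\exp\Bigl(i\int_0^\tau(N_j-\cV)\,dt\Bigr),\label{E:Aj}\\
A_\ell(\tau)&=(-1)^{k_j(\tau)}\frac{\cR(\tau)+i\sigma\cI(\tau)}{\sqrt{2w(\tau)}}\;\frac{A_j(0)}{|A_j(0)|}\exp\Bigl(i\int_0^\tau(N_j-\cV)\,dt\Bigr)\label{E:Al}
\end{align}
for all $\tau\in\R$. At a zero of $w$, the right side of \eqref{E:Al} has a removable singularity and stands for its limit.
\end{theorem}

The reading of \eqref{E:Al} at the zeros is the one given in \cite[Remark 1.5]{M1}.

\subsection{Earlier work and the idea of the proof}

If $A_j$ never vanishes, the theorem is a computation in polar coordinates. The difficulty lies at the zeros, where the denominators in \eqref{E:N} vanish and the argument of $A_j$ jumps.

The proof in \cite[Section 4]{M1} removes $\cV$ by a gauge transform, derives the equation for the phase on an interval without zeros, and then separates two cases according to whether $F_1$ contains the monomial $|u_2|^2u_2$. If it does, $A_1$, $\rho+\cD$, $\cR$ and $\cI$ are expanded at the first zero to show that the singular terms of $N_1$ are continuous there. The one-sided limits of $A_1/|A_1|$ are then computed, the formula is restarted beyond the zero, and the procedure is repeated. We know of no other proof. The same two-stage scheme is used for a system without coercive mass in \cite{M2} and for quadratic systems in \cite{MU}. In both papers, the solutions whose components can vanish are given by separate formulas.

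Our proof does not examine the singular terms at all. If the zeros of $A_j$ are simple, then on a bounded interval $A_j=Pg$, where $P$ is a real polynomial and $g$ has no zeros. Since $P$ is real, $A_j$ and $g$ have the same phase velocity, which is therefore smooth. The factor $(-1)^{k_j}$ is the sign of $P$. To see that the zeros are simple, we write \eqref{E:ODE} as $iA'=M(A)A$ with a real matrix $M$. This form also lets us read off $N_j$.

The division by a real factor is a known device. Arias de Reyna and van de Lune \cite{AL} use it to write a real-analytic function as $Ue^{i\varphi}$ with $U$ and $\varphi$ real and analytic, and Lemma \ref{L:polar} is the version of their construction for smooth functions with simple zeros. Amplitudes that change sign are also discussed in signal analysis \cite{CLV}. From \cite{M1} we keep the idea of integrating the phase velocity, and the comparison with a solution lying on a coordinate axis. That comparison settles the degenerate case in \cite{M1}; here it excludes multiple zeros for all parameters at once.

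\medskip

Section \ref{S:polar} contains the lemma on scalar functions. In Section \ref{S:proof} we prove a reconstruction formula for all systems with a real gauge-invariant matrix and deduce Theorem \ref{T:main}. Section \ref{S:general} deduces the version for general cubic systems, \cite[Theorem 4.1]{M1}. The only fact about ODEs needed in the proofs is the uniqueness of solutions for a smooth vector field.

\section{Polar form across simple zeros}\label{S:polar}

From now on, $J$ is an open interval containing $0$.

\begin{lemma}\label{L:polar}
Let $f\in C^\infty(J;\C)$ satisfy $f(0)\neq0$, and assume that $f'(s)\neq0$ whenever $f(s)=0$. Then the number $k(\tau)$ of zeros of $f$ in the closed interval with endpoints $0$ and $\tau$ is finite, $\Im(f'/f)$ extends to a smooth function on $J$, and
\begin{equation}\label{E:polar}
f(\tau)=(-1)^{k(\tau)}|f(\tau)|\,\frac{f(0)}{|f(0)|}\exp\Bigl(i\int_0^\tau\Im\frac{f'}{f}\,dt\Bigr)\qquad(\tau\in J).
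\end{equation}
\end{lemma}

\begin{proof}
The zeros are isolated, so each compact subinterval contains finitely many. It suffices to work on relatively compact subintervals, so we may assume that the zeros are $s_1,\dots,s_m$, with $m\geq0$. Put
\[
P(\tau)=\prod_{\nu=1}^m\Bigl(1-\frac{\tau}{s_\nu}\Bigr).
\]
The $\nu$-th factor is negative exactly when $s_\nu$ lies strictly between $0$ and $\tau$. Hence $P=(-1)^k|P|$.

For a zero $s$, the quotient $f(\tau)/(\tau-s)=\int_0^1f'(s+\lambda(\tau-s))\,d\lambda$ is smooth and takes the value $f'(s)\ne0$ at $s$. Thus $f=Pg$, where $g$ is smooth, has no zeros, and satisfies $g(0)=f(0)$. From $g(\tau)=g(0)\exp\int_0^\tau (g'/g)\,dt$ we get
\[
g(\tau)=|g(\tau)|\,\frac{f(0)}{|f(0)|}\exp\Bigl(i\int_0^\tau\Im\frac{g'}{g}\,dt\Bigr).
\]
Since $P$ is real, $\Im(f'/f)=\Im(g'/g)$ away from the zeros, and the right side is the required smooth extension. Multiplying the last display by $P=(-1)^k|P|$ gives \eqref{E:polar}.
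\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Systems with a real matrix}

Let $M=(m_{j\ell})$ be a smooth map from $\C^2$ to the real $2\times2$ matrices such that $M(e^{i\theta}z)=M(z)$ for all $\theta\in\R$. We consider
\begin{equation}\label{E:M}
iA'=M(A)A,
\end{equation}
with $A$ written as a column. The quantities $\cR$, $\cI$, $w$, $k_j$ and the triple $(j,\ell,\sigma)$ are defined as before.

\begin{theorem}\label{T:gen}
Let $A$ be a solution of \eqref{E:M} on $J$ with $A_j(0)\neq0$. Then the zeros of $A_j$ are simple, $k_j$ is finite, and the function
\begin{equation}\label{E:n}
n_j=-m_{jj}(A)-m_{j\ell}(A)\,\frac{\cR}{w}
\end{equation}
extends smoothly to $J$. Formulas \eqref{E:Aj} and \eqref{E:Al} hold on $J$ with $n_j$ in place of $N_j-\cV$.
\end{theorem}

\begin{proof}
Suppose that $A_j(s)=A_j'(s)=0$. Then the $j$-th components of $A(s)$ and of $M(A(s))A(s)$ both vanish, so
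\[
M(A(s))A(s)=\omega A(s),\qquad \omega=m_{\ell\ell}(A(s))\in\R.
\]
By gauge invariance, $e^{-i\omega(\tau-s)}A(s)$ solves \eqref{E:M}, and by uniqueness it equals $A(\tau)$. This contradicts $A_j(0)\neq0$. Hence the zeros are simple, and Lemma \ref{L:polar} applies to $f=A_j$.

Away from the zeros we have
\[
\frac{A_\ell}{A_j}=\frac{2\ol{A_j}A_\ell}{2|A_j|^2}=\frac{\cR+i\sigma\cI}{w},
\qquad
\Im\frac{A_j'}{A_j}=-m_{jj}-m_{j\ell}\Re\frac{A_\ell}{A_j}=n_j .
\]
By the second identity, $n_j$ extends smoothly and \eqref{E:polar} is \eqref{E:Aj}. By the first, \eqref{E:Al} follows wherever $w\neq0$. The zeros of $w$ are isolated and $A_\ell$ is continuous, so \eqref{E:Al} holds at them as a limit.
\end{proof}

\subsection{The matrix of the standard system}

It remains to put \eqref{E:ODE} in the form \eqref{E:M} and to evaluate \eqref{E:n}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\cR=\ol{A_1}A_2+A_1\ol{A_2}$, we have
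\begin{equation}\label{E:id}
A_1^2\ol{A_2}=\cR A_1-|A_1|^2A_2,\qquad \ol{A_1}A_2^2=\cR A_2-|A_2|^2A_1.
\end{equation}
Substituting these in \eqref{E:F}, we obtain \eqref{E:M} with
\begin{align*}
m_{11}&=(3p_2+p_3+2p_4)|A_1|^2+(p_2-p_3)|A_2|^2+(p_5-p_1)\cR+\cV,\\
m_{22}&=(p_2-p_3)|A_1|^2+(3p_2+p_3-2p_4)|A_2|^2+(p_5+p_1)\cR+\cV,\\
m_{12}=m_{21}&=(p_5+p_1)|A_1|^2+(p_5-p_1)|A_2|^2+(p_2-p_3)\cR.
\end{align*}
These entries are real and gauge invariant, so Theorem \ref{T:gen} applies. In terms of $\rho$ and $\cD$ they read
\begin{align*}
m_{jj}&=2p_2\rho+\sigma(p_2+p_3)\cD+\sigma p_4w+(p_5-\sigma p_1)\cR+\cV,\\
m_{j\ell}&=p_1\cD+(p_2-p_3)\cR+p_5\rho .
\end{align*}
Therefore \eqref{E:n} gives
\begin{align*}
n_j+\cV={}&\frac{(\sigma w-\cD)\cR}{w}\,p_1+\Bigl(-2\rho-\sigma\cD-\frac{\cR^2}{w}\Bigr)p_2+\Bigl(-\sigma\cD+\frac{\cR^2}{w}\Bigr)p_3\\
&-\sigma w\,p_4-\Bigl(\cR+\frac{\rho\cR}{w}\Bigr)p_5 .
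\end{align*}
Using $\sigma w-\cD=\sigma\rho$ in the first term and $\cR^2=w(\rho-\sigma\cD)-\cI^2$ in the second, we see that this is $N_j$.
\end{proof}

\begin{remark}\label{R:mass}
The matrix above is real and symmetric, so $\rho'=2\Im(A^*MA)=0$. This is the conservation law mentioned in the introduction. The proof does not use it.
\end{remark}

\begin{remark}
At a zero of $A_j$ we have $iA_j'=(p_5-\sigma p_1)\rho A_\ell$. Since the zeros are simple, there are none if $p_5=\sigma p_1$. In general they do occur. If $p_5=1$ and all other parameters vanish, then $A=(\cos\tau,-i\sin\tau)$ is a solution with $\cR=N_1=0$, and \eqref{E:Aj} becomes $\cos\tau=(-1)^{k_1(\tau)}|\cos\tau|$.
\end{remark}

\section{General cubic systems}\label{S:general}

A gauge-invariant cubic nonlinearity is a linear combination of the monomials
\[
|A_1|^2A_1,\quad |A_1|^2A_2,\quad A_1^2\ol{A_2},\quad |A_2|^2A_1,\quad \ol{A_1}A_2^2,\quad |A_2|^2A_2 .
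\]
By \eqref{E:id}, each of them is a combination of $A_1$ and $A_2$ whose coefficients are real gauge-invariant polynomials. So Theorem \ref{T:gen} applies to every such system with real coefficients, on the whole lifespan of a solution, whether or not $\rho$ is conserved.

For comparison with \cite[Theorem 4.1]{M1}, write $\rho_j=|A_j|^2$. The system treated there is parametrized by a real $3\times3$ matrix $C=(c_{ab})$, and \eqref{E:id} turns it into \eqref{E:M} with
\begin{align*}
m_{11}&=-(c_{12}+c_{23})\rho_1+(c_{11}-\tfrac12\tr C)\cR+c_{21}\rho_2,\\
m_{12}&=c_{11}\rho_1+c_{21}\cR+c_{31}\rho_2,\\
m_{21}&=-c_{13}\rho_1-c_{23}\cR-c_{33}\rho_2,\\
m_{22}&=-c_{23}\rho_1+(\tfrac12\tr C-c_{33})\cR+(c_{21}+c_{32})\rho_2 .
\end{align*}
The identity $\cR^2+\cI^2=4\rho_1\rho_2$ gives $\rho_\ell+\frac{\cR^2}{2\rho_j}=2\rho_\ell+\frac{\cR^2-\cI^2}{4\rho_j}$. Hence \eqref{E:n} becomes
\begin{align*}
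n_1&=(c_{12}+c_{23})\rho_1-\tfrac32c_{11}\cR-c_{21}\Bigl(2\rho_2+\frac{\cR^2-\cI^2}{4\rho_1}\Bigr)-c_{31}\frac{\rho_2\cR}{2\rho_1}+\tfrac12(\tr C)\cR,\\
n_2&=-(c_{21}+c_{32})\rho_2+\tfrac32c_{33}\cR+c_{23}\Bigl(2\rho_1+\frac{\cR^2-\cI^2}{4\rho_2}\Bigr)+c_{13}\frac{\rho_1\cR}{2\rho_2}-\tfrac12(\tr C)\cR.
\end{align*}
With $2\rho_1=\rho+\cD$ and $2\rho_2=\rho-\cD$, these are the functions $N_1$ and $N_2$ of \cite[Theorem 4.1]{M1}. That theorem is thus also a special case of Theorem \ref{T:gen}.

\begin{thebibliography}{9}

\bibitem{AL}
J.~Arias de Reyna and J.~van de Lune,
\emph{On the exact location of the non-trivial zeros of Riemann's zeta function},
Acta Arith. \textbf{163} (2014), 215--245; arXiv:1305.3844.

\bibitem{CLV}
L.~Cohen, P.~Loughlin and D.~Vakman,
\emph{On an ambiguity in the definition of the amplitude and phase of a signal},
Signal Processing \textbf{79} (1999), 301--307.

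\bibitem{HN}
N.~Hayashi and P.~I.~Naumkin,
\emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations},
Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{KS}
S.~Katayama and D.~Sakoda,
\emph{Asymptotic behavior for a class of derivative nonlinear Schr\"odinger systems},
Partial Differ. Equ. Appl. \textbf{1} (2020), Paper No.~12.

\bibitem{M1}
S.~Masaki,
\emph{Partial classification of the large-time behavior of solutions to cubic nonlinear Schr\"odinger systems},
arXiv:2401.00478.

\bibitem{M2}
S.~Masaki,
\emph{Global existence and large-time behavior of solutions to cubic nonlinear Schr\"odinger systems without coercive conserved quantity},
arXiv:2412.00413.

\bibitem{MSU}
S.~Masaki, J.~Segata and K.~Uriya,
\emph{Asymptotic behavior in time of solution to system of cubic nonlinear Schr\"odinger equations in one space dimension},
arXiv:2112.06427.

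\bibitem{MU}
S.~Masaki and K.~Uriya,
\emph{Modified scattering type asymptotic behavior for a quadratic nonlinear Schr\"odinger system under the mass-resonance condition in two dimensions},
arXiv:2606.02088.

\bibitem{Oz}
T.~Ozawa,
\emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension},
Comm. Math. Phys. \textbf{139} (1991), 479--493.

\end{thebibliography}

\end{document}
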